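\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\CL}{\mathop{\rm CL}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\T}{{\mathsf T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf Local Conservation Laws\\ of Second-Order Parabolic Systems\par}

{\vspace{5mm}\par\noindent\hspace*{8mm}\parbox{145mm}{\small
A scalar second-order evolution equation in one space variable is known to have 0, 1, 2 or infinitely many independent conservation laws. We find the corresponding list for analytic parabolic systems with any number $m$ of components. It consists of all integers from 0 to $m^2+3m-2$ and infinity. The largest finite value is $m^2+2m-1$ for quasi-linear systems and $m^2+m$ if the diffusion matrix does not depend on derivatives. In the last class, infinitely many conservation laws occur exactly when the system can be transformed to one with a linear subsystem. This criterion fails for quasi-linear systems with two components.
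}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Bryant and Griffiths~\cite{BG} discovered a gap in the possible numbers of conservation laws of an equation $u_t=H(x,u,u_x,u_{xx})$: three of them force linearizability, and hence infinitely many. Popovych and Samoilenko~\cite{PS} allowed $H$ to depend on~$t$ and gave a short proof. They use two conservation laws to build new coordinates, in which the equation reads $u_t=D_x^2\check H(t,x,u)$. Every characteristic is then a function $f(t,x)$ subject to the linear equations $f_t+\check H_uf_{xx}=0$, parametrized by~$u$. Either these equations all coincide or they imply $f_{xx}=0$.

Later work on scalar equations covers normal forms in higher orders~\cite{PSe}, the inverse problem~\cite{PB} and several space variables~\cite{Cl,McM}. For systems, conservation laws of high order are known to require two eigenvalues of the leading matrix with zero sum, see Mikhailov, Shabat and Yamilov~\cite{MSY} and Igonin~\cite{Ig}. This restricts the order of conservation laws of a parabolic system but not their number. To our knowledge, no gap theorem has been obtained for general systems, even with two components.

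We settle this question for the systems
\begin{equation}\label{sys}
u_t=H(t,x,u,u_1,u_2),\qquad u=(u^1,\dots,u^m)^\T,\quad u_j=\p_x^ju .
\end{equation}
Here $H$ is real analytic on a connected open set $\Omega\subset\mathbb R^{2+3m}$, and the matrix $A=H_{u_2}$ satisfies
\begin{equation}\label{nonres}
\lambda+\mu\ne0\quad\text{for any two eigenvalues $\lambda$, $\mu$ of $A$, equal or not.}
\end{equation}
This holds for \emph{parabolic} systems, whose eigenvalues have positive real parts. For $\kappa=0,1,2$ let $\mathcal P_\kappa$ be the class of such systems in which $A$ depends only on $t,x,u,\dots,u_\kappa$. Thus $\mathcal P_2$ is the whole class, $\mathcal P_1$ consists of the quasi-linear systems, and $\mathcal P_0$ contains the usual reaction--diffusion and cross-diffusion systems.

We write $D$ for the total $x$-derivative, $\p_Q=\sum(D^jQ^a)\p_{u^a_j}$ for an evolutionary vector field, $D_t=\p_t+\p_H$, $\ell_F=\sum F_{u_j}D^j$ and $\ell=\ell_H$. An asterisk denotes the formal adjoint. A conservation law is a density $\rho$ of any finite order with $D_t\rho\in\mathop{\rm im}D$, taken modulo $\mathop{\rm im}D$. It is determined by its characteristic $\gamma=\delta\rho/\delta u$, see~\cite{Ol}. For a system~$\mathcal L$, the symbol $\CL(\mathcal L)$ stands for the space of analytic germs of conservation laws at a generic point, that is, over a point outside a certain proper analytic subset of~$\Omega$. Its dimension does not depend on the point (Section~\ref{SecAux}).

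Our results are the following two theorems.

\begin{theorem}\label{Th1}
Let $m\geqslant1$, $\kappa\in\{0,1,2\}$ and $N_\kappa=m(m+1)+\kappa(m-1)$. The set of values taken by $\dim\CL(\mathcal L)$ on the class $\mathcal P_\kappa$ is exactly
\[
\{0,1,\dots,N_\kappa\}\cup\{\infty\}.
\]
Each value is attained by a parabolic system.
\end{theorem}

\begin{theorem}\label{Th2}
Let $\mathcal L\in\mathcal P_0$. Near a generic point,

1) a transformation $\tilde u=U(t,x,u)$ turns all characteristics into functions of $(t,x)$;

2) $\dim\CL(\mathcal L)=\infty$ if and only if a transformation of this form, followed by an invertible linear differential substitution $v=S(t,x,D)\tilde u$ with meromorphic coefficients, gives a system in which $d\geqslant1$ of the unknowns satisfy a closed linear system;

3) $\mathcal L$ is linearized by a transformation $\tilde u=U(t,x,u)$ if and only if the values of $(\gamma,D\gamma,D^2\gamma)$ on characteristics span $\mathbb R^{3m}$.

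\noindent
On the other hand, for $m=2$ the class $\mathcal P_1$ contains a parabolic system with $\dim\CL=\infty$ that admits no nontrivial differential substitution into a linear $(1+1)$-dimensional evolution system.
\end{theorem}

Linear systems may be inhomogeneous. For $m=1$ all three bounds equal~2, while for $m=2$ they are 6, 7 and~8.

In the class $\mathcal P_0$ the normalization of~\cite{PS} can be carried out literally. In the larger classes this is not so, since for $m\geqslant2$ all contact transformations are point transformations. There the dependence of a characteristic on the jet variables is fixed by a linear connection, and the curvature of this connection plays the role of the equation $\check H_{uu}f_{xx}=0$.

\section{Transformations of parabolic systems}\label{SecTrans}

A transformation $\tilde u=U(t,x,u)$ with $\det U_u\ne0$ replaces $A$ by $U_uAU_u^{-1}$. It therefore preserves each class $\mathcal P_\kappa$, and it acts on characteristics by $\gamma=U_u^\T\tilde\gamma$.

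Systems also admit invertible substitutions that involve derivatives. These preserve the space of conservation laws but may change the order of the system. We apply them to the following family, with $m\geqslant2$ unknowns $q,v^1,\dots,v^{m-1}$ and parameters $e_i\in\{0,1,2\}$:
\begin{equation}\label{family}
\begin{split}
&q_t=2q_2+D^{2-\kappa}v^1,\qquad v^1_t=v^1_2+D^{2+\kappa}(q^2),\\
&v^i_t=v^i_2+D^{e_i}v^{i-1},\quad i=2,\dots,m-1.
\end{split}
\end{equation}

\begin{proposition}\label{PropSub}
For $\kappa=1,2$ and small $q$, an invertible differential substitution reduces~\eqref{family} to a parabolic system from~$\mathcal P_\kappa$.
\end{proposition}

\begin{proof}
Write the equations for $v$ as $v_t=Ev_2+E'v_1+E''v+D^{2+\kappa}(q^2)\,\mathbf e$. Here $\mathbf e=(1,0,\dots,0)^\T$, the matrices are constant and $E$ is unipotent. By the implicit function theorem, the equation
\begin{equation}\label{beta}
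(E-2-\beta^1)\beta+2q\,\mathbf e=0
\end{equation}
has an analytic solution $\beta(q)\in\mathbb R^{m-1}$ with $\beta(0)=0$. Its Jacobian matrix $J=E-2-\beta^1-\beta\mathbf e^\T$ is invertible for small~$q$.

For $\kappa=1$ put $v=w+\beta q_1$. The only third derivative in $w_t=v_t-D(\beta q_t)$ is $q_3$, and its coefficient is the left-hand side of~\eqref{beta}. Second derivatives enter $q_t$ and $w_t$ linearly.

For $\kappa=2$ put $v=w+\beta q_2+\alpha(q)q_1^2+\eta(q)q_1$. Derivatives of order above two enter $w_t$ only through the monomials $q_4$, $q_1q_3$ and $q_3$. The first coefficient vanishes by~\eqref{beta}. The second is $2J\alpha$ plus a function determined by $\beta$, and the third is $J\eta+E'\beta$. We choose $\alpha$ and $\eta$ to make these two vanish.

In both cases the matrix $A$ of the system for $(q,w)$ is block triangular with diagonal blocks $2+\beta^1$ and $E-\beta\mathbf e^\T$. Its eigenvalues are close to 2 and~1.
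\end{proof}

\section{Auxiliary statements on characteristics}\label{SecAux}

Every characteristic satisfies
\begin{equation}\label{det}
D_t\gamma+\ell^*\gamma=0 .
\end{equation}
Locally, a solution of~\eqref{det} is a characteristic if and only if $\ell_\gamma=\ell_\gamma^*$, see~\cite{Ol}.

We also need formal solutions. Let $\mathbb K$ be the fraction field of the ring of analytic functions on~$\Omega$, and let $\mathbb F=\mathbb K(u_3,u_4,\dots)$. A \emph{differential space} is a vector space over~$\mathbb F$ on which $\p_t$, $\p_x$ and all $\p_{u^a_j}$ act as commuting operators obeying the Leibniz rule, each element being annihilated by all but finitely many of them. The operators $D$, $D_t$ and $\p_Q$ act on any such space. Germs of meromorphic differential functions are an example.

Apply $\p_Q$ to~\eqref{det} and use $[D_t,\p_Q]=\p_{D_tQ-\ell Q}$. For $B=\ell_\gamma$ this gives an identity familiar from the symmetry approach~\cite{MSY},
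\begin{equation}\label{hess}
D_tB+B\ell+\ell^*B+C=0,\qquad
C_{ab}=\sum_{i,j}(-D)^i\circ\bigl(\gamma\cdot H_{u^a_iu^b_j}\bigr)D^j .
\end{equation}
Here $D_t$ acts on the coefficients of~$B$. The operator $C$ is the linearization of $\ell^*\gamma$ with $\gamma$ held fixed, and $C=C^*$. The identity holds for evolution systems of any order.

\begin{note}\label{NoteLyap}
The eigenvalues of the map $Z\mapsto ZA+A^\T Z$ on matrices are the sums $\lambda+\mu$, so this map is invertible by~\eqref{nonres}. Hence, if $B\ne0$ is any matrix differential operator of order~$r$, then $D_tB+B\ell+\ell^*B$ has order exactly $r+2$.
\end{note}

\begin{lemma}\label{LemGamma}
For $\mathcal L\in\mathcal P_\kappa$ there are bilinear maps $\Gamma_{ij}\colon\mathbb F^m\times\mathbb F^m\to\mathbb F^m$ such that every solution $\gamma$ of~\eqref{det} in a differential space satisfies $\ell_\gamma=\ell_\gamma^*$ and
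\begin{equation}\label{conn}
\p_Q\gamma=\Gamma(\gamma,Q):=\sum_{i+j\leqslant\kappa}\Gamma_{ij}(D^i\gamma,D^jQ).
\end{equation}
\end{lemma}

\begin{proof}
The operator $B-B^*$ satisfies~\eqref{hess} without the term $C$, so it vanishes by Note~\ref{NoteLyap}.

In the class $\mathcal P_\kappa$ only terms with $i+j\leqslant\kappa+2$ occur in~$C$. By the same note, $B=\sum_{j\leqslant\kappa}B_jD^j$. We show by descending induction that $B_j$ is a linear combination of the components of $\gamma,\dots,D^{\kappa-j}\gamma$ with coefficients determined by~$H$. The coefficient of $D^{j+2}$ in~\eqref{hess} expresses $B_jA+A^\T B_j$ linearly through three kinds of terms:
\[
D^sB_i\ \ (i>j,\ s\leqslant i-j),\qquad D_tB_{j+2},\qquad D^s\gamma\ \ (s\leqslant\kappa-j).
\]
After $D_t\gamma$ is replaced by $-\ell^*\gamma$, each of them has order at most $\kappa-j$ in~$\gamma$. Inverting the map from Note~\ref{NoteLyap} completes the step.
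\end{proof}

Thus $\CL(\mathcal L)$ is the space of solutions $\gamma(t,x,u,u_1,u_2)$ of~\eqref{det}. Splitting with respect to $u_3$ and~$u_4$ turns~\eqref{det} into a linear analytic system on~$\Omega$. Let $M_\Omega$ be the vector space over~$\mathbb K$ spanned by the formal partial derivatives of its unknowns, modulo all differential consequences of the system.

We use the Riquier--Janet theorem in the following form~\cite{Ri,Ja}, see also~\cite{Se}. The space $M_\Omega$ has a basis formed by some of the derivatives, called parametric, such that every derivative is a combination of parametric ones of no greater order. Outside a proper analytic subset of $\Omega$ the coefficients of these combinations are analytic. At such a point an analytic solution germ is determined by the values of the parametric derivatives, and any finite number of these values can be prescribed. Consequently
\[
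\dim\CL(\mathcal L)=\dim_{\mathbb F}M,\qquad M:=\mathbb F\otimes_{\mathbb K}M_\Omega,
\]
where all infinite dimensions are denoted by~$\infty$.

The differential space $M$ is generated by a tautological solution of~\eqref{det}. By Lemma~\ref{LemGamma}, a solution in any differential space is independent of $u_3,u_4,\dots$, so it satisfies the split system. It is therefore the image of the tautological solution under a homomorphism from~$M$.

Next we describe $M$ by ordinary differential operators. Let $\mathcal D=\mathbb F[D]$, and let $\mathcal F$ be the free left $\mathcal D$-module with basis $z_1,\dots,z_m$, written as a column~$z$. Define operators $\nabla_t$ and $\nabla_Q$, $Q\in\mathbb F^m$, on~$\mathcal F$ as follows. They commute with $D$, differentiate coefficients as $D_t$ and $\p_Q$ do, and satisfy
\[
\nabla_tz=-\ell^*z,\qquad \nabla_Qz=\Gamma(z,Q).
\]
They raise the order in $D$ by at most 2 and $\kappa$, respectively.

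Let $\mathcal X$ be the real affine space of all operators $\nabla_t+\nabla_{Q'}$. For $X=\nabla_t+\nabla_{Q'}$ and $Y=\nabla_Q$ define the curvature
\[
F_{X,Y}=[X,Y]-\nabla_{Q''},\qquad\text{where}\quad [D_t+\p_{Q'},\p_Q]=\p_{Q''}.
\]
This map is $\mathcal D$-linear, depends affinely on~$X$, and $\ord F_{X,Y}z_a\leqslant\kappa+2$. Let $R\subset\mathcal F$ be the smallest $\mathcal D$-submodule that contains all $F_{X,Y}z_a$ and is invariant under~$\mathcal X$. It is then invariant under each $\nabla_Q$ as well.

\begin{lemma}\label{LemMod}
$M\simeq\mathcal F/R$.
\end{lemma}

\begin{proof}
Consider the $\mathcal D$-linear map $\mathcal F\to M$ sending $z$ to the tautological solution. By~\eqref{det} and~\eqref{conn} it carries $\nabla_t$ and $\nabla_Q$ to $D_t$ and~$\p_Q$. It therefore annihilates~$R$.

For $\varphi\in\mathcal F$ define $\p_{u^a_j}\varphi$ as the coefficient of $D^jQ^a$ in $\nabla_Q\varphi$. Only finitely many of these coefficients are nonzero. Put $\p_x=D-\nabla_{u_1}$ and $\p_t=\nabla_t-\nabla_H$. Taking for $Q$ vectors polynomial in~$x$, we see that all these operators preserve~$R$. They define a connection on $\mathcal F/R$ whose curvature vanishes on every pair of the fields $D$, $D_t$, $\p_Q$. Since curvature is bilinear over~$\mathbb F$ and $Q$ is arbitrary, the connection is flat. So $\mathcal F/R$ is a differential space, generated by the solution $z$ of~\eqref{det}. The resulting homomorphism $M\to\mathcal F/R$ is inverse to the first map.
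\end{proof}

\section{Bounds for the number of conservation laws}\label{SecBounds}

In this section $\dim\CL(\mathcal L)$ is finite. The leading coefficient of an element of~$\mathcal F$ is a row in~$\mathbb F^m$. Choose $r_1,\dots,r_m\in R$ successively, each of the least possible order subject to linear independence of their leading coefficients $s_1,\dots,s_m$. This can be done because $R$ has finite codimension. Let $j_1\leqslant\dots\leqslant j_m$ be their orders. Division with remainder shows that the $r_i$ form a $\mathcal D$-basis of~$R$ and that
\begin{equation}\label{orders}
\ord\sum_ip_ir_i=\max_i\,(\ord p_i+j_i)\quad(p_i\in\mathcal D),\qquad
\dim\CL(\mathcal L)=j_1+\dots+j_m .
\end{equation}
Let $R^i$ be the submodule generated by $r_1,\dots,r_i$, with $R^0=0$. It contains all elements of $R$ of order less than $j_{i+1}$.

\begin{lemma}\label{LemRough}
$j_1\leqslant\kappa+2$ and $j_{i+1}\leqslant\max(\kappa+2,\,j_i+2)$. In particular, $j_i\leqslant\kappa+2i$.
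\end{lemma}

\begin{proof}
Suppose the inequality for $j_{i+1}$ fails, where $0\leqslant i<m$. Then $R^i$ contains all $F_{X,Y}z_a$ and all $Xr_l$ with $l\leqslant i$, $X\in\mathcal X$. The minimality of $R$ gives $R=R^i$, which is false.
\end{proof}

This count resembles Kalman's rank criterion in linear control theory. It exceeds $N_\kappa$ by~$\kappa$. The first step of the next proof is the classical trace argument for commutators of rank one, cf.~\cite{La}. The remaining steps repeat it for the subleading symbol.

\begin{lemma}\label{LemSharp}
Let $\kappa=1$, or let $\kappa=2$ and $m\geqslant2$. If $j_i=\kappa+2i$ for all $i<m$, then $j_m\leqslant2m$.
\end{lemma}

\begin{proof}
Suppose that $j_m>2m$. Then $j_1=\kappa+2$ and the $j_i$ strictly increase. Hence
\begin{equation}\label{rankone}
F_{X,Y}z=c\,r_1
\end{equation}
for a column $c\in\mathbb F^m$ depending on $X$ and~$Y$. We shall prove that $c$ is always zero. This means $R=0$, a contradiction.

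Write $Xr_i=\sum_lX_{il}r_l$. By~\eqref{orders}, $\ord X_{il}\leqslant j_i+2-j_l$, so $X_{il}=0$ for $l>i+1$. For $1\leqslant i<m$ the submodule $R^i$ contains the images of all curvatures and differs from~$R$. It is therefore not invariant, and so $X_{i,i+1}\ne0$ for some $X\in\mathcal X$.

The coefficients of the operators $X_{i,i+1}$ are finitely many affine functions on~$\mathcal X$. Call $X$ \emph{regular} if each of them that is not identically zero is nonzero at~$X$. Regular elements exist, and all but finitely many points of a line through a regular element are regular. As $c$ is affine in~$X$, it suffices to treat regular~$X$.

\emph{Step 1.} Let $Xz=(PD^2+\cdots)z$ and $Yz=(TD^\kappa+\cdots)z$. The coefficient of $D^{\kappa+2}$ in~\eqref{rankone} gives $[T,P]=cs_1$. Therefore
\begin{equation}\label{trace}
s_1P^kc=\tr\bigl(P^k[T,P]\bigr)=0,\qquad k\geqslant0 .
\end{equation}
For $i<m$ the row $s_iP$ is a combination of $s_1,\dots,s_{i+1}$. If $j_{i+1}=j_i+2$, the coefficient of $s_{i+1}$ is the nonzero function $X_{i,i+1}$. So for $j_m=\kappa+2m$ the rows $s_1P^k$ span $\mathbb F^m$, and $c=0$.

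There remains the case $\kappa=2$, $j_m=2m+1$. Here $X_{m-1,m}=aD+b$, where $a$ is the coefficient of $s_m$ in $s_{m-1}P$. If $a$ is not identically zero on $\mathcal X$, the same argument applies. From now on let $a\equiv0$. Then $b\ne0$ for regular $X$, and~\eqref{trace} gives
\begin{equation}\label{sc}
s_1c=\dots=s_{m-1}c=0 .
\end{equation}
We have to show that $s_mc=0$.

\emph{Step 2.} The matrix $T$ is nilpotent. Indeed, let $Y=\nabla_Q$ and $Yz=Gz$. By~\eqref{conn}, $\nabla_{xQ}z=(xG+G')z$ with an operator $G'=G_1D+G_0$ of order at most one. The curvature of the pair $\nabla_Q$, $\nabla_{xQ}$ is a difference of two of the curvatures defined above, so it takes values in~$R$. Modulo terms of order at most two, it sends $z$ to
\[
[xG+G',G]z\equiv\bigl([G_1,T]-2T^2\bigr)D^3z .
\]
Since $j_1=4$, we get $[G_1,T]=2T^2$. Hence $\tr T^k=0$ for all $k\geqslant2$, and $T$ is nilpotent.

\emph{Step 3.} To an operator $Z$ on $R$ with $Zr_i=\sum_lZ_{il}r_l$ assign the pseudodifferential matrix
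\[
\hat Z=\bigl(D^{-2i}\circ Z_{il}\circ D^{2l}\bigr)_{i,l=1}^m .
\]
Because $a\equiv0$, this matrix has order at most two for every $Z\in\mathcal X$, and hence for every $Z=\nabla_Q$. Its entries with $i=m$, $l<m$ have order at most one. Write
\[
\hat X=\hat PD^2+P'D+\cdots,\qquad \hat Y=\hat TD^2+T'D+\cdots .
\]
Both $\hat T$ and the matrix of $T$ in the basis $s_1,\dots,s_m$ are block triangular, with the same diagonal blocks of sizes $m-1$ and~1. So $\hat T$ is nilpotent. The matrix $\hat P$ has nonzero entries on the superdiagonal, the last being~$b$, and zeros above it. Thus the rows $\varepsilon\hat P^k$, where $\varepsilon=(1,0,\dots,0)$, span~$\mathbb F^m$.

Apply the $\mathcal D$-linear map $F=F_{X,Y}$ to $r_i$. By~\eqref{rankone}, $Fr_i=(s_ic\,D^{j_i}+\cdots)r_1$. In view of~\eqref{sc},
\[
\hat F=\hat c\,\varepsilon D^3+\cdots
\]
for a column $\hat c$ whose last entry is $s_mc$. On the other hand, $\hat F$ equals $[\hat Y,\hat X]$ modulo terms of order at most two. These terms come from differentiating coefficients and from $\nabla_{Q''}$. Comparing the coefficients of $D^4$ and $D^3$, we obtain
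\begin{equation}\label{sub}
[\hat T,\hat P]=0,\qquad
\hat c\,\varepsilon=[\hat T,P']+[T',\hat P]+2\hat T\,D(\hat P)-2\hat P\,D(\hat T).
\end{equation}

Since $\hat P$ has a cyclic vector, $\hat T=\pi(\hat P)$ for a polynomial $\pi$ over~$\mathbb F$. By nilpotency, $\pi$ vanishes at all eigenvalues $\lambda$ of~$\hat P$. Extend $D$ to the algebraic closure of~$\mathbb F$. Differentiating $\tr\hat P^{n+1}$ gives $\tr(\hat P^nD(\hat P))=\sum_\lambda\lambda^nD\lambda$, where eigenvalues are counted with multiplicity. Therefore
\[
\tr\bigl(\hat P^k\hat T\,D(\hat P)\bigr)=\sum_\lambda\lambda^k\pi(\lambda)D\lambda=0 .
\]
Differentiating the identity $\tr(\hat P^{k+1}\hat T)=0$ now yields $\tr(\hat P^{k+1}D(\hat T))=0$. The two commutators in the second equation of~\eqref{sub} also have zero trace against $\hat P^k$, because $\hat P^k$ commutes with $\hat T$ and~$\hat P$. Hence $\varepsilon\hat P^k\hat c=0$ for all~$k$. It follows that $\hat c=0$, so $s_mc=0$ and $c=0$.
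\end{proof}

\begin{corollary}\label{CorBound}
If $\mathcal L\in\mathcal P_\kappa$ and $\dim\CL(\mathcal L)<\infty$, then $\dim\CL(\mathcal L)\leqslant N_\kappa$.
\end{corollary}

\begin{proof}
We have $\sum_{i=1}^m(\kappa+2i)=N_\kappa+\kappa$. For $\kappa=0$ the claim is therefore Lemma~\ref{LemRough}. For $m=1$ it is the scalar theorem of~\cite{PS}, by which $\dim\CL(\mathcal L)\in\{0,1,2,\infty\}$.

In the other cases Lemma~\ref{LemSharp} leaves two possibilities. Either $j_m\leqslant2m$, which lowers the sum by at least~$\kappa$, or $j_i<\kappa+2i$ for some $i<m$. In the latter case Lemma~\ref{LemRough} gives the same strict inequality for $i+1$, which lowers the sum by at least~2.
\end{proof}

\section{Reduction to canonical forms}\label{SecCanon}

Let $\mathcal L\in\mathcal P_0$. The three statements below prove items 1, 3 and 2 of Theorem~\ref{Th2}. As in~\cite{PS}, we take conserved densities as new unknowns. The general link between linearization and large families of characteristics is studied in~\cite{ABW}.

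\begin{lemma}\label{LemNormal}
Near a generic point, a transformation $\tilde u=U(t,x,u)$ turns all characteristics of~$\mathcal L$ into functions of $(t,x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemGamma}, each characteristic has the form $\gamma=\rho_u$ with $\rho=\rho(t,x,u)$. Let $k$ be the number of parametric derivatives of order zero. There are densities $\rho^1,\dots,\rho^k$ whose characteristics are independent at the chosen point, and any characteristic is a combination of these with functional coefficients. Take $\rho^1,\dots,\rho^k$ as the first $k$ new unknowns.

The new system belongs to $\mathcal P_0$ and has the first $k$ unit vectors as characteristics. By~\eqref{conn}, its map $\Gamma_{00}(\cdot,Q)$ vanishes on these vectors. By linearity it vanishes on every characteristic~$\gamma$. Thus $\p_Q\gamma=0$ for all~$Q$.
\end{proof}

\begin{corollary}
The system $\mathcal L$ is linearized by a transformation $\tilde u=U(t,x,u)$ if and only if the values of $(\gamma,D\gamma,D^2\gamma)$ span $\mathbb R^{3m}$.
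\end{corollary}

\begin{proof}
The spanning condition is invariant under such transformations. Suppose it holds, and pass to the variables of Lemma~\ref{LemNormal}. Differentiating~\eqref{det} gives $(\p_{u^a_j}\ell^*)\gamma=0$. These operators have order at most two, so they vanish and the system is linear. Conversely, for a linear system the Cauchy--Kovalevskaya theorem in~$x$ allows us to prescribe $\gamma$, $\gamma_x$ and $\gamma_t$, and hence $\gamma_{xx}$, at a point.
\end{proof}

\begin{lemma}
$\dim\CL(\mathcal L)=\infty$ if and only if $\mathcal L$ can be reduced to the form in item~2 of Theorem~\ref{Th2}.
\end{lemma}

\begin{proof}
Let the dimension be infinite, and use the variables of Lemma~\ref{LemNormal}. Let $\mathbb K_0$ be the field of meromorphic germs in $(t,x)$. The rows of operators annihilating all characteristics form a submodule $R_0\subset\mathbb K_0[D]^m$. A matrix over the principal ideal domain $\mathbb K_0[D]$ can be diagonalized by invertible row and column operations~\cite[Chapter~3]{Jac}. Hence there is an invertible operator~$S$ such that, in terms of $g=(S^*)^{-1}\gamma$, the module $R_0$ is generated by relations
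\[
p_lg_l=0,\qquad p_l\ne0,\quad l=d+1,\dots,m .
\]
The vectors $g$ are the characteristics of the system $v_t=K$ satisfied by $v=Su$.

Give the jet variables $u,u_1,\dots$ in $\ell_K^*$ constant values~$\theta$, and call the resulting operator $L_\theta$. Then $g_t+L_\theta g=0$ for all $\theta$. If $d$ were zero, all partial derivatives of $g$ would be expressed through finitely many of them, and the dimension would be finite. So $d\geqslant1$.

The rows of $L_\theta-L_{\theta'}$ lie in $R_0$. Therefore the first $d$ columns of $\ell_K^*$ do not depend on the jet variables, that is, $K^1,\dots,K^d$ are linear. Differentiation of $p_lg_l=0$ with respect to~$t$ gives the relation $(\p_tp_l)g_l-p_l(L_\theta g)_l=0$, which also lies in~$R_0$. Hence $(L_\theta)_{li}=0$ for $i\leqslant d<l$. This means that $K^1,\dots,K^d$ involve only $v^1,\dots,v^d$.

Conversely, suppose that $v^1,\dots,v^d$ satisfy a closed linear system with operator~$L$. Consider the differential space with basis $\p_x^jg_i$, $i\leqslant d$, $j\geqslant0$, in which $g$ is independent of the jet variables and $g_t=-L^*g$. It is infinite-dimensional and is generated by the solution $S^*(g,0)^\T$ of~\eqref{det}. It is thus a quotient of~$M$, and $\dim M=\infty$.
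\end{proof}

\section{Examples}\label{SecEx}

We first realize all values listed in Theorem~\ref{Th1}. The value $\infty$ is given by $m$ copies of the heat equation. Below $\p=-\p_x$ and $\Box=\p_t+\p_x^2$.

\medskip\noindent{\bf The values from $0$ to $N_0$.}
For $e_1,\dots,e_m\in\{0,1,2\}$ consider
\[
u^1_t=u^1_2+D^{e_1}\bigl((u^1)^2\bigr),\qquad u^i_t=u^i_2+D^{e_i}u^{i-1},\quad i=2,\dots,m .
\]
For small $u^1$ this is a parabolic system from~$\mathcal P_0$. The operator $C$ in~\eqref{hess} has order at most zero, so $\ell_\gamma=0$ by Note~\ref{NoteLyap}. Equation~\eqref{det} splits into
\[
\p^{e_1}\gamma_1=0,\qquad \Box\gamma_i+\p^{e_{i+1}}\gamma_{i+1}=0\ \ (i<m),\qquad \Box\gamma_m=0 .
\]
Repeated application of $\Box$ gives $\p^{e_1+\dots+e_i}\gamma_i=0$. These conditions define a finite-dimensional space of polynomials in~$x$. The remaining equations preserve this space and reduce on it to linear ordinary differential equations in~$t$. Thus $\dim\CL=\sum_i(m+1-i)e_i$, which takes every value from 0 to $m(m+1)$.

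\medskip\noindent{\bf The values from $N_{\kappa-1}+1$ to $N_\kappa$.}
Let $m\geqslant2$ and $\kappa\in\{1,2\}$. By Proposition~\ref{PropSub} we may count conservation laws of~\eqref{family} in the variables $(q,v)$.

Put $\Lambda=\diag(1,D^\kappa,\dots,D^\kappa)$. Then $\ell\Lambda=\Lambda\ell_0$, where $\ell_0$ is the linearization of~\eqref{family} with $\kappa=0$. The operator $\ell_0$ has order two and satisfies~\eqref{nonres} for small~$q$. The operator $C$ has only the entry $(q,q)$, which is of order at most zero. For $\tilde B=\Lambda^*B\Lambda$, identity~\eqref{hess} becomes
\[
D_t\tilde B+\tilde B\ell_0+\ell_0^*\tilde B+C=0 .
\]
Note~\ref{NoteLyap} gives $B=0$. So $\gamma=(f,g_1,\dots,g_{m-1})$ depends only on $(t,x)$. With terms containing $g_m$ understood to be zero, \eqref{det} splits into
\begin{gather*}
\p^{2+\kappa}g_1=0,\qquad \Box f+\p^2f=0,\qquad \Box g_1+\p^{2-\kappa}f+\p^{e_2}g_2=0,\\
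\Box g_i+\p^{e_{i+1}}g_{i+1}=0,\quad i=2,\dots,m-1 .
\end{gather*}
Let $n_i=2+\kappa+e_2+\dots+e_i$, and set $c_1=\p^{n_1}g_1$ and $c_i=\p^{2i}f+\p^{n_i}g_i$ for $2\leqslant i\leqslant m$. The evolution equations give $\Box c_i=-c_{i+1}$ for $i<m$ and $\Box c_m=-\p^2c_m$. Hence all $c_i$ vanish, and these conditions are preserved in time. They form a triangular system in~$x$ with $c_m=\p^{2m}f$. Therefore
\[
\dim\CL=2m+n_1+\dots+n_{m-1}=N_\kappa-\sum_{i=2}^{m-1}(m-i)(2-e_i).
\]
If all $e_i=2$, we obtain $N_\kappa$. Lowering a single $e_i$ to 1 gives $N_\kappa-1,\dots,N_\kappa-(m-2)$. Since $N_\kappa-N_{\kappa-1}=m-1$ and $\mathcal P_0\subset\mathcal P_1\subset\mathcal P_2$, all values are realized. Together with Corollary~\ref{CorBound}, this proves Theorem~\ref{Th1}.

For instance, the system $q_t=2q_{xx}+v$, $v_t=v_{xx}+(q^2)_{xxxx}$ has exactly eight conservation laws. Their densities are $fq+gv$, where $f$ and $g$ are polynomials in~$x$ of degree at most three with $f_t+2f_{xx}=0$ and $g_t+g_{xx}+f=0$. It becomes a second-order parabolic system under the substitution
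\[
v=w+\beta q_{xx}+\frac{6(1+\beta)}{(1+2\beta)^2}\,q_x^2,\qquad \beta^2+\beta=2q .
\]

\medskip\noindent{\bf Infinitely many conservation laws without linearization.}
For $v>0$ and $y_x>0$ consider the parabolic system
\begin{equation}\label{nodal}
v_t=v_{xx}-\Bigl(y_x+\frac1{y_x}\Bigr)v,\qquad
y_t=\frac{y_{xx}}{y_x^2}+\Bigl(y_x-\frac1{y_x}\Bigr)\frac{v_x}{v},
\end{equation}
which belongs to~$\mathcal P_1$. Its second equation reads $vy_t=y_xv_x-D(v/y_x)$. For $g=g(t,x,y)$, integration by parts gives
\[
D_t(gv)\equiv\Bigl(g_t+g_{xx}+g_{yy}+(g_{xy}-g)\Bigl(y_x+\frac1{y_x}\Bigr)\Bigr)v\pmod{\mathop{\rm im}D}.
\]
So each function $g=\exp\bigl(sx+s^{-1}y-(s^2+s^{-2})t\bigr)$, $s\ne0$, yields a conservation law with characteristic $(g,vg_y)$. Hence $\dim\CL=\infty$.

A differential substitution $\tilde t=t$, $\tilde x=\xi$, $\tilde u=U$ is given by analytic functions $\xi,U^1,\dots,U^d$ of finitely many jet variables, with $D\xi\ne0$. We call it nontrivial if $U$ is not a function of $t$ and~$\xi$ alone. The next statement completes the proof of Theorem~\ref{Th2}. Its last step is the classical reason why Laplace's cascade method fails for the telegraph equation.

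\begin{proposition}
No nontrivial differential substitution maps~\eqref{nodal} into a linear evolution system $\tilde u_{\tilde t}=L\tilde u+h(\tilde t,\tilde x)$ with analytic coefficients, of any order and size.
\end{proposition}

\begin{proof}
For the above exponentials, $g^{-1}D^kg$ and $g^{-1}D^kg_y$ are Laurent polynomials in~$s$. In the sequence $g,g_y,Dg,Dg_y,\dots$ each term brings a new power of $s$, namely $s^0,s^{-1},s^1,s^{-2},\dots$. Thus no nonzero element of $\mathcal F$ vanishes on all these characteristics. By Lemma~\ref{LemMod}, any linear differential relation that they all satisfy holds in~$M$. Consequently every solution of~\eqref{det} in a differential space satisfies
\begin{equation}\label{tele}
\gamma_2=v\,\p_y\gamma_1,\qquad \p_x\p_y\gamma_1=\gamma_1,\qquad \p_\zeta\gamma_1=0,
\end{equation}
where $\zeta$ is any jet coordinate other than $t$, $x$, $y$.

Suppose a substitution exists. Enlarge $\mathbb F$ to the field of meromorphic germs of differential functions at a point of its domain; this does not affect~\eqref{tele}. Form the differential space with basis $f_i^{(j)}$, $i\leqslant d$, $j\geqslant0$. These symbols are differentiated by the chain rule as the $\xi$-derivatives of a function $f(t,\xi)$ with $f_t=-L^*f$.

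Modulo total derivatives, the time derivative of the density $(f\cdot U)D\xi$ is $(f\cdot h)D\xi$, whose variational derivative is zero. So the variational derivative of this density,
\[
\gamma=\Bigl(\ell_U-\frac{DU}{D\xi}\,\ell_\xi\Bigr)^*(f\,D\xi),
\]
solves~\eqref{det}. It is nonzero because the substitution is nontrivial. By~\eqref{tele} we have $\gamma_1\ne0$, say $\gamma_1=\sum_{j=0}^np_j\cdot f^{(j)}$ with $p_n\ne0$.

The coefficient of $f^{(n+1)}$ in $\p_\zeta\gamma_1=0$ shows that $\xi=\xi(t,x,y)$. The coefficient of $f^{(n+2)}$ in $\p_x\p_y\gamma_1=\gamma_1$ gives $\xi_x\xi_y=0$. This equation for $\gamma_1$ is symmetric in $x$ and $y$, so we may assume $\xi_y=0$ and $\xi_x\ne0$. Its other coefficients give
\[
\xi_x\p_yp_{j-1}+\p_x\p_yp_j=p_j,\qquad 0\leqslant j\leqslant n+1,\quad p_{-1}=p_{n+1}=0 .
\]
Hence $\p_yp_n=0$, and descending induction yields $\p_y^{\,n-j}p_j=\xi_x^{\,j-n}p_n$ for $j=n,\dots,-1$. For $j=-1$ this says $p_n=0$, a contradiction.
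\end{proof}

\section{Conclusion}

We have found all possible dimensions of spaces of local conservation laws for analytic second-order parabolic systems in one space variable. The gap known for a single equation persists for every~$m$, and the largest finite dimension grows quadratically with~$m$. It also depends on how the diffusion matrix involves derivatives. This dependence is absent for $m=1$, where a single conservation law already makes the equation quasi-linear after a contact transformation~\cite{PS}.

Analyticity and the restriction to generic points are used to pass from formal solutions of~\eqref{det} to actual ones, and we make no claim for merely smooth systems. Condition~\eqref{nonres} is essential for Lemma~\ref{LemGamma}: the nonlinear Schr\"odinger equation violates it and has conservation laws of arbitrarily high order.

Systems with infinitely many conservation laws have been described here only in the class~$\mathcal P_0$. System~\eqref{nodal} shows that the larger classes contain something new. It governs the zero curve $y=y(t,x)$ of a common solution of $\psi_{xy}=\psi$ and $\psi_t=\psi_{xx}+\psi_{yy}$, with $v=-\psi_x$ on this curve. We leave open whether every parabolic system with infinitely many conservation laws is related in a similar way to a linear overdetermined system restricted to a moving curve.

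\end{document}
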